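\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[An elementary evaluation of Andrews's determinant]
{An elementary evaluation of\\ Andrews's plane partition determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate Andrews's determinant, which counts cyclically symmetric and
descending plane partitions, using only the binomial theorem and triangular
row and column operations. The product formula arises from a first-order
recursion and need not be known in advance. The argument extends to the
variations found by Ciucu, Eisenk\"olbl, Krattenthaler and Zare.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of cyclically symmetric and of descending plane partitions
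was achieved by Andrews \cite{a} in 1979. The two problems are the cases
$b=1$ and $b=3$ of the determinant
\begin{equation}\label{ad}
Z_N(b)=\det_{0\leq m,n\leq N-1}\left(\delta_{mn}+\binom{b+m+n-1}{m}\right),
\end{equation}
which he showed to be an explicit product of linear factors in $b$, see
Theorem~\ref{at}. (It is usually written transposed, with $x=b-1$.)

The original proof is long, and several shorter ones have been found.
Andrews and Stanton \cite{as} start from a theorem of Mills, Robbins and
Rumsey \cite{mrr}, which splits \eqref{ad} into two binomial determinants,
and then evaluate these. Ciucu and Krattenthaler \cite{ck} obtain such a
splitting from lozenge tilings, non-intersecting paths and a factorization
theorem for perfect matchings. They reduce the factors to a two-parameter
determinant from \cite{kr}, whose value is verified by Amdeberhan's
condensation argument. Rosengren \cite{r}, developing an idea of Colomo and
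Pronko, recognizes \eqref{ad} as a Gram determinant. His proof is short once
the orthogonality measures and norms of the Wilson and Meixner--Pollaczek
polynomials are granted. Aigner \cite{ai} transforms \eqref{ad} into a member
of another family of determinants, whose values are guessed and then
confirmed by the Desnanot--Jacobi identity.

The proof given here needs none of these tools. It uses no combinatorial
model, integral, auxiliary determinant evaluation or guessed formula, and
its only summation is the binomial theorem. A substitution splits
\eqref{ad} into two of the four minors obtained from the matrix
$$\left([s^m]\frac{(1+3s)^n}{(1-s)^{b+n}}\right)_{m,n\geq 0}$$
by fixing the parities of $m$ and $n$. Three one-line identities lead from
one such minor to another. Applied in succession, they return to the first
minor, with its size lowered by $1$ and $b$ raised by $4$. Iterating this
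recursion gives the product. The complete proof is in \S\ref{ps} and
\S\ref{es}.

The last two sections are supplements. In \S\ref{vs} we treat the variations
of \eqref{ad} due to Ciucu, Eisenk\"olbl, Krattenthaler and Zare
\cite{cekz}, and in \S\ref{ms} the Mills--Robbins--Rumsey determinant. We do
not consider the $q$-analogue or the other new determinants of \cite{r}.

Several ingredients come from earlier work. The splitting \eqref{split} is a
form of the Mills--Robbins--Rumsey factorization, and the symmetry behind it
appears as a reflection in \cite{ck} and as an even weight in \cite{r}.
Performing row operations on generating functions is standard; see Gessel
and Xin \cite{gx}, who relate $Z_N(1)$ to a Hankel determinant in this way.
Size-reducing relations similar to \eqref{rb} occur in
\cite[Eq.~(5.3)]{ck} and \cite{dktw}, and the first step for non-real $t$ in
\S\ref{vs} imitates the modification of the weight by a linear factor in
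\cite[\S4]{r}. What we have not seen elsewhere is the use of \eqref{ic} to
close the cycle of minors, which removes the need to evaluate the factors by
a separate method.

\section{Preliminaries on power series}\label{ps}

Throughout, $b$ is an indeterminate and power series are formal, with
coefficients in $\mathbb C(b)$. We write $[s^m]f$ for the coefficient of
$s^m$ in $f$, and $(a)_m=a(a+1)\dotsm(a+m-1)$. The binomial theorem then
reads $[s^m](1-s)^{-a}=(a)_m/m!$. Empty products and determinants equal $1$.

We refer to the series $f_n$ as the \emph{columns} of the determinant
$\det([s^m]f_n)$. Let $L$ be a linear operator, acting termwise on power
series, such that
$$Ls^m=\lambda_ms^m+\text{higher powers of }s.$$
Applying $L$ to all columns multiplies the matrix on the left by a triangular
matrix, so the determinant is multiplied by $\prod_m\lambda_m$, the product
being over the row indices. If $L$ preserves parity, the same is true when
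the row indices are $0,2,\dots,2k-2$ or $1,3,\dots,2k-1$.

We will need three properties of the series
$$u_n^b(s)=\frac1{(1-s)^b}\left(\frac{1+3s}{1-s}\right)^n.$$

\begin{lemma}\label{ul}
One has
\begin{gather}
\label{ia}
\sum_{n=0}^\infty\frac{(b)_n}{n!}\,u_n^b(s)\,r^n=(1-r-s-3rs)^{-b},\\
\label{ib}
u_{n+2}^b-u_n^b=8s(1-s^2)\,u_n^{b+3},\\
\label{ic}
\left(3s(1-s^2)\frac{d}{ds}+b(1-3s^2)\right)u_{2j}^b
=(b+3j)\,u_{2j+1}^{b-1}-3j\,u_{2j-1}^{b-1}.
\end{gather}
\end{lemma}

\begin{proof}
The first identity is the binomial theorem. The second, divided by $u_n^b$,
amounts to
\begin{equation}\label{sq}(1+3s)^2-(1-s)^2=8s(1+s).\end{equation}
The logarithmic derivative of $u_{2j}^b$ is
$b/(1-s)+8j/\big((1-s)(1+3s)\big)$. Hence \eqref{ic}, divided by $u_{2j}^b$,
reads
$$b(1+3s)+\frac{24j\,s(1+s)}{1+3s}=(b+3j)(1+3s)-\frac{3j\,(1-s)^2}{1+3s},$$
which also follows from \eqref{sq}.
\end{proof}

\section{Evaluation of Andrews's determinant}\label{es}

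For $\ep,\eta\in\{0,1\}$, let
$$C_k^{\ep\eta}(b)=\det_{0\leq i,j\leq k-1}
\big([s^{2i+\ep}]\,u_{2j+\eta}^b\big).$$
We begin by expressing $Z_N(b)$ in terms of these minors.

The columns of \eqref{ad} are $f_n=s^n+(1-s)^{-b-n}$. Replace $f_n$ by
$$\sum_{l=0}^n\binom nl2^l(-1)^{n-l}f_l
=(2s-1)^n+\frac1{(1-s)^b}\left(\frac{1+s}{1-s}\right)^n,$$
and then apply the operator $f(s)\mapsto(1+s)^{-b}f\big(2s/(1+s)\big)$, for
which $\lambda_m=2^m$. Each of the two steps multiplies the determinant by
$2^{N(N-1)/2}$, and the columns become
\begin{equation}\label{col}(-1)^nu_n^b(-s)+u_n^b(s).\end{equation}
The coefficient of $s^m$ in \eqref{col} is $2[s^m]u_n^b$ if $m$ and $n$ have
the same parity, and $0$ otherwise. Listing the even indices first makes the
matrix block diagonal, so
\begin{equation}\label{split}
2^{N(N-1)}Z_N(b)=2^N\,C^{00}_{\lceil N/2\rceil}(b)\,
C^{11}_{\lfloor N/2\rfloor}(b).
\end{equation}

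Each identity in Lemma \ref{ul} gives a relation between two minors.

\begin{lemma}\label{cl}
For $k\geq0$ and $\ep\in\{0,1\}$,
\begin{align}
\label{ra}C_k^{10}(b)&=C_k^{01}(b)\prod_{j=0}^{k-1}\frac{b+2j}{2j+1},\\
\label{rb}C_{k+1}^{00}(b)&=8^k\,C_k^{10}(b+3),\\
\label{rc}C_k^{\ep1}(b-1)&=C_k^{\ep0}(b)
\prod_{j=0}^{k-1}\frac{b+6j+3\ep}{b+3j}.
\end{align}
\end{lemma}

\begin{proof}
Since \eqref{ia} is symmetric in $r$ and $s$,
$$\frac{(b)_{2j}}{(2j)!}\,[s^{2i+1}]u_{2j}^b
=\frac{(b)_{2i+1}}{(2i+1)!}\,[s^{2j}]u_{2i+1}^b.$$
Taking the determinant of each side gives \eqref{ra}.

In $C_{k+1}^{00}(b)$, subtract from each column the preceding one, working
from right to left. By \eqref{ib}, the top row becomes $(1,0,\dots,0)$, and
the complementary minor is
$$\det_{0\leq i,j\leq k-1}\big([s^{2i+1}]\,8(1-s^2)u_{2j}^{b+3}\big).$$
Multiplication by $8(1-s^2)$ preserves parity and has $\lambda_m=8$, which
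gives \eqref{rb}.

The operator in \eqref{ic} maps $s^m$ to $(b+3m)s^m-3(b+m)s^{m+2}$. Applying
it to the columns of $C_k^{\ep0}(b)$ therefore multiplies that determinant by
$\prod_{i=0}^{k-1}(b+6i+3\ep)$. By \eqref{ic}, the new columns are triangular
combinations of $u_1^{b-1},u_3^{b-1},\dots,u_{2k-1}^{b-1}$; note that the last
term of \eqref{ic} vanishes for $j=0$. Thus the new determinant also equals
$C_k^{\ep1}(b-1)\prod_{j=0}^{k-1}(b+3j)$, which gives \eqref{rc}.
\end{proof}

Using \eqref{rb}, \eqref{ra} and \eqref{rc}, in this order, we pass through
the cycle
$$C_{k+1}^{00}(b)\ \longrightarrow\ C_k^{10}(b+3)\ \longrightarrow\
C_k^{01}(b+3)\ \longrightarrow\ C_k^{00}(b+4)$$
and obtain the recursion
\begin{equation}\label{rec}
C_{k+1}^{00}(b)=C_k^{00}(b+4)\prod_{j=0}^{k-1}
\frac{8(b+2j+3)(b+6j+4)}{(2j+1)(b+3j+4)}.
\end{equation}

It remains to collect the factors. By \eqref{rec} and Lemma \ref{cl}, none of
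the minors vanishes identically, so we may put
$p_k^{\ep\eta}=C_{k+1}^{\ep\eta}/C_k^{\ep\eta}$. Then $p_0^{00}=1$, and the
quotient of two consecutive instances of \eqref{rec} is
$$p_k^{00}(b)=\frac{8(b+2k+1)(b+6k-2)}{(2k-1)(b+3k+1)}\,p_{k-1}^{00}(b+4).$$
Iterating $k$ times,
\begin{equation}\label{pe}
p_k^{00}(b)=\prod_{i=0}^{k-1}
\frac{8(b+2k+1+2i)(b+6k-2-2i)}{(2k-1-2i)(b+3k+1+i)}
=16^k\,\frac{\left(\frac{b+1}2+k\right)_k\left(\frac b2+2k\right)_k}
{\left(\frac12\right)_k(b+3k+1)_k}.
\end{equation}
Next, \eqref{rc} and \eqref{rb} give
$$p_k^{11}(b)=\frac{b+6k+4}{b+3k+1}\,p_k^{10}(b+1)
=\frac{b+6k+4}{8(b+3k+1)}\,p_{k+1}^{00}(b-2).$$
Inserting \eqref{pe} and cancelling $(b+4k+1)(b+4k+2)$, this becomes
\begin{equation}\label{po}
p_k^{11}(b)=2\cdot16^k\,
\frac{\left(\frac{b+1}2+k\right)_k\left(\frac b2+2k+2\right)_{k+1}}
{\left(\frac32\right)_k(b+3k+1)_k}.
\end{equation}
Finally, \eqref{split} shows that $Z_{n+1}/Z_n=2^{1-2n}p_k^{\ep\ep}$ for
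$n=2k+\ep$. Taking the product over $0\leq n\leq N-1$ completes the proof of
the following theorem.

\begin{theorem}[Andrews]\label{at}
For every positive integer $N$, the determinant \eqref{ad} is given by
$$Z_N(b)=\prod_{k=0}^{\lfloor(N-1)/2\rfloor}
\frac{2\left(\frac{b+1}2+k\right)_k\left(\frac b2+2k\right)_k}
{\left(\frac12\right)_k(b+3k+1)_k}
\prod_{k=0}^{\lfloor(N-2)/2\rfloor}
\frac{\left(\frac{b+1}2+k\right)_k\left(\frac b2+2k+2\right)_{k+1}}
{\left(\frac32\right)_k(b+3k+1)_k}.$$
\end{theorem}

As $Z_N(b)$ is a polynomial, the singularities on the right are removable,
and in this sense the identity holds for all complex $b$.

To compare with the formulation in \cite[Thm.~3.1]{r}, multiply the $m$th row
of \eqref{ad} by $m!\,(b)_m$. The rule
$(a)_{2k}=4^k\left(\frac a2\right)_k\left(\frac{a+1}2\right)_k$ gives
$$\frac{(2k)!}{\left(\frac12\right)_k}=\frac{(2k+1)!}{\left(\frac32\right)_k}
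=4^kk!,\qquad
\frac{(b)_{2k}\left(\frac{b+1}2+k\right)_k}{(b+3k+1)_k}
=\frac{\left(\frac b2\right)_k(b+1)_{3k}}{4^k\left(\frac b2+1\right)_{2k}},$$
and Theorem \ref{at} turns, factor by factor, into
\begin{multline*}
\det_{0\leq m,n\leq N-1}\big(m!\,(b)_m\delta_{mn}+(b)_{m+n}\big)
=\prod_{k=0}^{\lfloor(N-1)/2\rfloor}
\frac{2\,k!\left(\frac b2\right)_k\left(\frac b2\right)_{3k}(b+1)_{3k}}
{\left(\frac b2\right)_{2k}\left(\frac b2+1\right)_{2k}}\\
\times\prod_{k=0}^{\lfloor(N-2)/2\rfloor}\frac{b(b+4)}2\,
\frac{k!\left(\frac b2+1\right)_k\left(\frac b2+3\right)_{3k}(b+1)_{3k}}
{\left(\frac b2+1\right)_{2k}\left(\frac b2+2\right)_{2k}}.
\end{multline*}

\section{The CEKZ determinants}\label{vs}

It is shown in \cite{cekz} that
$$Z_N(b;t)=\det_{0\leq m,n\leq N-1}
\left(\delta_{mn}+t\binom{b+m+n-1}m\right)$$
factors whenever $t^6=1$. Let $\om=e^{2\pi\textup i/3}$. By complex
conjugation, only $t=-1$ and $t=\pm\om$ remain to be considered. We will
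reduce these cases to the four minors of \S\ref{es}. All four are explicit
products, since $C_k^{\ep\eta}=p_0^{\ep\eta}\dotsm p_{k-1}^{\ep\eta}$ and, by
\eqref{rc}, \eqref{pe} and \eqref{ra},
\begin{equation}\label{pm}
p_k^{01}(b)=16^k\,
\frac{\left(\frac b2+k+1\right)_k\left(\frac{b+3}2+2k\right)_k}
{\left(\frac12\right)_k(b+3k+1)_k},\qquad
p_k^{10}(b)=\frac{b+2k}{2k+1}\,p_k^{01}(b).
\end{equation}

The operations leading to \eqref{col} show that $2^{N(N-1)}Z_N(b;t)$ is the
determinant with columns
$$U_n^{b,t}=(-1)^nu_n^b(-s)+t\,u_n^b(s),\qquad 0\leq n\leq N-1.$$
Put $k=\lfloor N/2\rfloor$. For $t=-1$, the entries are $-2[s^m]u_n^b$ if
$m+n$ is odd, and $0$ otherwise. If $N$ is odd, the $k+1$ even rows are
supported on $k$ columns, so the determinant vanishes. If $N$ is even,
interchanging the columns in pairs shows that it equals
$(-4)^kC_k^{01}(b)C_k^{10}(b)$.

For the other two cases, let $\rho=\textup i\sqrt3=2\om+1$. We have
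$$u_{n+1}^b\pm\rho\,u_n^b=(1\pm\rho)(1\mp\rho s)\,u_n^{b+1},\qquad
u_{n+2}^b+3u_n^b=4(1+3s^2)\,u_n^{b+2}.$$
Hence the series $V_n=U_{n+1}^{b,t}+\rho\,U_n^{b,t}$ satisfy
$$V_n=2\om(1-\rho s)\,U_n^{b+1,-\om t},\qquad
V_n-\rho V_{n-1}=4(1+3s^2)\,U_{n-1}^{b+2,t}.$$
By the first equation, the determinant $W$ with columns $V_0,\dots,V_{N-1}$
equals $\om^N2^{N^2}Z_N(b+1;-\om t)$. For $t=\pm1$, each $U_n^{b,t}$ is an
even or an odd series, and we use the second equation to make $W$ block
triangular.

If $t=-1$, replace $V_n$ by $V_n-\rho V_{n-1}$ for odd $n$. These $k$ columns
become odd series, and in the even rows the remaining columns agree with
$U_1^{b,t},U_3^{b,t},\dots$. Thus,
$$W=(-2)^N4^k\,C_{N-k}^{01}(b)\,C_k^{10}(b+2).$$

If $t=1$, make the same replacement for all $n\geq1$ with
$n\equiv N-1\pmod2$. These $k$ columns are then supported on the $k$ rows
with $m\equiv N\pmod 2$. In the other rows, the remaining columns agree with
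$U_1^{b,t},U_3^{b,t},\dots$ if $N$ is even, and with
$\rho\,U_0^{b,t},U_2^{b,t},U_4^{b,t},\dots$ if $N$ is odd. After $k$
interchanges of adjacent columns, we find that $W/2^N$ equals
$(-4)^kC_k^{00}(b+2)C_k^{11}(b)$ and
$\rho(-4)^kC_{k+1}^{00}(b)C_k^{11}(b+2)$, respectively. We have thus obtained
product formulas in all three cases.

\begin{theorem}[Ciucu, Eisenk\"olbl, Krattenthaler and Zare]
Let $k=\lfloor N/2\rfloor$, and let
$C_l^{\ep\eta}=p_0^{\ep\eta}\dotsm p_{l-1}^{\ep\eta}$ be given by
\eqref{pe}, \eqref{po} and \eqref{pm}. Then
\begin{align*}
2^{N(N-1)}Z_N(b;-1)&=
\begin{cases}(-4)^k\,C_k^{01}(b)\,C_k^{10}(b),&N\text{ even},\\
0,&N\text{ odd},\end{cases}\\
\om^N2^{N(N-1)}Z_N(b+1;\om)&=(-1)^N4^k\,C_{N-k}^{01}(b)\,C_k^{10}(b+2),\\
\om^N2^{N(N-1)}Z_N(b+1;-\om)&=
\begin{cases}(-4)^k\,C_k^{00}(b+2)\,C_k^{11}(b),&N\text{ even},\\
\textup i\sqrt3\,(-4)^k\,C_{k+1}^{00}(b)\,C_k^{11}(b+2),&N\text{ odd}.
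\end{cases}
\end{align*}
\end{theorem}

\section{The Mills--Robbins--Rumsey determinant}\label{ms}

We end by identifying the first factor in \eqref{split} with the
corresponding factor in \cite{mrr}. Let $b=2\mu+1$ and $z=(1+3s)/(1-s)$.
Without changing $C_k^{00}(b)$, we may replace the column $(1-s)^{-b}z^{2j}$
by
$$(1-s)^{-b}(z^2-1)^j=(8s)^j(1+s)^j(1-s)^{-b-2j}.$$
In the $i$th row, we may also replace $[s^{2i}]f$ by
$[s^{2i}](1-s^2)^{\mu+i}f$, since this only adds multiples of earlier rows.
With $a=\mu+i+j$ and $d=2i-j$, the entries are now
$$8^j[s^d](1+s)^a(1-s)^{d-1-a}
=8^j[s^d]\sum_{l=0}^\infty\binom al(2s)^l(1-s)^{d-1-l}
=4^{i+j}\binom ad,$$
where $\binom ad=0$ for $d<0$. Indeed, the terms with $l<d$ are polynomials
of degree less than $d$, and those with $l>d$ are divisible by $s^{d+1}$. The
factors $4^{i+j}$ account for the powers of $16$ in \eqref{pe}, and we obtain
the following evaluation.

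\begin{theorem}[Mills, Robbins and Rumsey]
For every positive integer $k$,
$$\det_{0\leq i,j\leq k-1}\left(\binom{\mu+i+j}{2i-j}\right)
=\prod_{j=0}^{k-1}\frac{(\mu+j+1)_j\left(\mu+2j+\frac12\right)_j}
{\left(\frac12\right)_j(2\mu+3j+2)_j}.$$
\end{theorem}

\end{document}
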